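# DIVIDING REAL FORMS OF CURVES WITH MANY AUTOMORPHISMS

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $P$ be a complex algebraic curve (a compact Riemann surface) of genus $g>1$. A *real form* of $P$ is an antiholomorphic involution $\tau:P\to P$. It is called *dividing* (also separating, or orientable) if the complement of its fixed set $P^\tau$ is disconnected. Hurwitz's theorem gives $|\mathrm{Aut}\,P|\le 84(g-1)$. By May [8], at most $12(g-1)$ automorphisms commute with a given real form that has fixed points.

A curve with more than $12(g-1)$ automorphisms is *quasiplatonic*: the map $P\to P/\mathrm{Aut}\,P$ is a covering of the sphere with three critical values. Singerman [12] determined when such a curve has a real form. Whether a form divides can be tested for any given group [7], [2], and this has been done for particular families. For instance, the Hurwitz curves with group $PSL(2,q)$ have no dividing forms [3]. As far as we know, the general question of which quasiplatonic curves have a dividing form has remained open, even for Hurwitz curves.

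Here we list all such curves. It follows from the list that every curve with a dividing real form satisfies
$$|\mathrm{Aut}\,P|\le 24(g-1),$$
except for one curve of genus 5, which has 160 automorphisms. Equality is attained exactly in the genera $2$, $4$, $6$ and $2m^3+1$, $m\ge1$. Moreover, no Hurwitz curve has a dividing form.

The same list shows which regular maps can be placed in $\mathbb R^3$ with a plane of symmetry. This bears on the problem of finding the regular Leonardo polyhedra [6]. These are the combinatorially regular polyhedral surfaces of genus $g>1$ that are invariant under the rotation group, or the full symmetry group, of a Platonic solid. We solve the problem for the full groups: only the four skew polyhedra of Coxeter [4], [11] occur. Our method does not apply to the rotation groups.

The proof rests on the fact that dividing involutions generate a Coxeter group. This is due to Davis [5], and Natanzon [10] applied it to real forms of curves. In §1 we adapt their argument to obtain an algebraic criterion for a reflection of a triangular tiling to divide. In §2 we find all groups that satisfy the criterion. They are twisted Coxeter groups, and many of the resulting surfaces are classical [4], [9, Ch. 8]. What is new is that no others exist. In §3 we pass to complex curves and prove the estimate. In §4 we treat surfaces in space.

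## 1. Dividing reflections and Coxeter groups

We use the following result [1, IV, §1, no. 7]. Let a group $W$ be generated by a set $S$ of involutions, and let $l$ be the corresponding length function. Suppose that subsets $W_s\subset W$, $s\in S$, have three properties:

- $1\in W_s$;
- $W_s\cap sW_s=\emptyset$;
- if $w\in W_s$, $s'\in S$ and $ws'\notin W_s$, then $ws'=sw$.

Then $(W,S)$ is a Coxeter system and $W_s=\{w\mid l(sw)>l(w)\}$. Conversely, in any Coxeter system the sets given by this formula have the three properties.

**Lemma 1.1.** *Let $D$ be a subgroup of a group $G$, let $S\subset G$ be a set of involutions, and put $W=\langle S\rangle$. Suppose that for each $s\in S$ there is a subset $U_s\subset G$ such that*

*(a) $1\in U_s$ and $U_sD=U_s$;*

*(b) $U_s\cap sU_s=\emptyset$;*

*(c) if $h\in U_s$, $s'\in S$ and $hs'\notin U_s$, then $hs'h^{-1}=s$.*

*Then $(W,S)$ is a Coxeter system and $W\cap D=1$.*

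*Proof:* Apply the quoted result to $W_s=W\cap U_s$. By (a), an element $w\in W\cap D$ lies in every $W_s$. Hence $l(sw)>l(w)$ for all $s\in S$, and so $w=1$. $\square$

A *triangular system* $(G;r_1,r_2,r_3)$ is a finite group with three distinct involutions that generate it. Its *type* is the triple of the orders $m_{ij}$ of the products $r_ir_j$, $i<j$.

Take a triangle $T$ with sides $e_1,e_2,e_3$, and a copy $hT$ of it for each $h\in G$. Glue $hT$ to $hr_iT$ along the side $e_i$. The result is a closed connected surface $P$, on which $G$ acts from the left, and
$$\chi(P)=\frac{|G|}{2}\Big(\frac1{m_{12}}+\frac1{m_{13}}+\frac1{m_{23}}-1\Big).\tag{1}$$
The surface is orientable if there is a homomorphism $G\to\{\pm1\}$ sending each $r_i$ to $-1$.

The conjugates of the $r_i$ are called *reflections*. An interior point of the side $he_i$ has stabilizer $\{1,hr_ih^{-1}\}$. An element $\sigma\ne1$ of $G$ is *dividing* if $P\setminus P^\sigma$ is disconnected. Such an element is a reflection, because any other non-trivial element fixes only finitely many points.

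For a non-empty set $I\subset\{1,2,3\}$ put
$$D=\langle r_j\mid j\notin I\rangle,\qquad S=\{dr_id^{-1}\mid d\in D,\ i\in I\},\qquad W=\langle S\rangle .$$
The group $D$ normalizes $W$, so $G=WD$ and $W$ is normal in $G$. We call $I$ *admissible* if $(W,S)$ is a Coxeter system and $W\cap D=1$. In that case $G=W\rtimes D$, and $D$ acts by automorphisms of the Coxeter graph.

**Theorem 1.1.** *1) If the set $I=\{i\mid r_i\text{ is dividing}\}$ is non-empty, then it is admissible, $W$ contains all dividing reflections, and $P$ is orientable. 2) If $I$ is any admissible set, then all $r_i$ with $i\in I$ are dividing.*

*Proof:* 1) Let $\sigma$ be a dividing reflection. Let $U_\sigma$ be the set of $h\in G$ for which the interiors of $hT$ and $T$ lie in the same component of $P\setminus P^\sigma$. If $hT$ and $hr_jT$ lie in different components, then $\sigma$ fixes their common side $he_j$. Thus
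$$h\in U_\sigma,\quad hr_j\notin U_\sigma\quad\Longrightarrow\quad hr_j=\sigma h.\tag{2}$$
By (2), the set $U_\sigma\cup\sigma U_\sigma$ is invariant under right multiplication by each $r_j$, so it is all of $G$. There are at least two components, and therefore $U_\sigma\cap\sigma U_\sigma=\emptyset$. This is (b).

If $j\notin I$, then $hr_jh^{-1}$ is not dividing and so differs from $\sigma$. Hence (2) gives $U_\sigma D=U_\sigma$, which is (a).

Now let $h\in U_\sigma$, $s'=dr_id^{-1}\in S$ and $hs'\notin U_\sigma$. By (a), $hd\in U_\sigma$ and $hdr_i=hs'd\notin U_\sigma$. Then (2) gives $hs'h^{-1}=\sigma$, which is (c).

All elements of $S$ are dividing, so $I$ is admissible by Lemma 1.1. A dividing reflection is conjugate to some $r_i$ with $i\in I$, and hence lies in the normal subgroup $W$.

The group $D$ is generated by at most two distinct involutions, so it has a character $\varepsilon$ equal to $-1$ on them. The character $wd\mapsto(-1)^{l(w)}\varepsilon(d)$ of $G$ shows that $P$ is orientable.

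2) Fix $s\in S$, and put $W_s=\{w\mid l(sw)>l(w)\}$ and $U=W_sD$. Since $W\cap D=1$, we have $1\in U$ and $s\notin U$.

Suppose that $h=wd\in U$ and $hr_j\notin U$. Then $j\in I$, and $hr_j=ws'd$ with $s'=dr_jd^{-1}\in S$. Thus $w\in W_s$ and $ws'\notin W_s$. Therefore $hr_jh^{-1}=ws'w^{-1}=s$, that is, the side $he_j$ lies in $P^s$.

Let $P_1$ be the union of the closed triangles $hT$ with $h\in U$, and let $P_2$ be the union of the remaining ones. Every point of $P_1\cap P_2$ lies on a side of the kind just considered. Hence $P_1\cap P_2\subset P^s$, and $P\setminus P^s$ is disconnected. $\square$

## 2. Classification of triangular systems with a dividing reflection

We need three facts about finite Coxeter systems [1, VI, §4].

- The Coxeter graph has no cycles.
- In rank 3, the reciprocals of the three orders $m_{ij}$ have sum greater than 1.
- If the graph is a path on four vertices with edge labels $(x,y,x)$, then it is $A_4=(3,3,3)$ or $F_4=(3,4,3)$. The groups are, respectively, the symmetric group on five letters and a solvable group of order 1152.

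We write $I_2(m)$ for the dihedral group of order $2m$. Now we define three series of triangular systems.

**Series $X(n,H,K,m)$.** Let $D=\langle a,b\mid a^2=b^2=(ab)^n=1\rangle$ with $n\ge2$, and let $H\subset K\subset D$ be subgroups. We require either $K=H$ and $m=1$, or $[K:H]=2$ and $m\ge3$.

Take the Coxeter graph with vertex set $S=D/H$ in which two vertices are joined, by an edge labelled $m$, when they lie in the same coset of $K$. Its group is $W=I_2(m)^{[D:K]}$. Let $c\in S$ be the coset $H$. The system is $(W\rtimes D;a,b,c)$.

Since $(ac)^2=(aca)c$, the order of $ac$ is
$$2\ \text{ if } a\in H,\qquad 2m\ \text{ if } a\in K\setminus H,\qquad 4\ \text{ if } a\notin K.\tag{3}$$
The same rule, with $b$ in place of $a$, gives the order of $bc$.

**Series $Y(p,q,u,v)$.** Let $W$ be the Coxeter group on $a,a',b,b'$ in which $aa'$ has order $p$, $bb'$ has order $q$, $ab$ and $a'b'$ have order $u$, and $ab'$ and $a'b$ have order $v$. Let $t$ be the automorphism $a\leftrightarrow a'$, $b\leftrightarrow b'$. The system is $(W\rtimes\langle t\rangle;a,b,t)$, and its type is $(u,2p,2q)$. All parameters are at least 2, and we allow only the following values.

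| $(p,q,u,v)$ | $W$ | type | genus |
|---|---|---|---|
| $(p,q,2,2)$ | $I_2(p)\times I_2(q)$ | $(2,2p,2q)$ | $(p-1)(q-1)$ |
| $(2,2,u,2)$ | $I_2(u)^2$ | $(u,4,4)$ | $(u-1)^2$ |
| $(2,2,2,v)$ | $I_2(v)^2$ | $(2,4,4)$ | $1$ |
| $(3,2,2,3)$ | $A_4$ | $(2,6,4)$ | $6$ |
| $(4,2,2,3)$ | $F_4$ | $(2,8,4)$ | $73$ |
| $(3,2,3,2)$ | $A_4$ | $(3,6,4)$ | $16$ |
| $(4,2,3,2)$ | $F_4$ | $(3,8,4)$ | $169$ |

**Series $Z(m)$.** Let $W=\langle a,b\rangle=I_2(m)$ with $m\ge2$, and let $t$ exchange $a$ and $b$. The system is $(W\rtimes\langle t\rangle;a,b,t)$. It has type $(m,2m,2m)$ and genus $m-1$.

All the genera are computed from (1).

**Theorem 2.1.** *A triangular system with $\chi(P)\le0$ has a dividing reflection if and only if, after renumbering its generators, it is isomorphic to a system of one of the series $X$, $Y$, $Z$.*

*Proof:* By part 2 of Theorem 1.1, the reflection $c$ divides in the series $X$, and $a$, $b$ divide in the series $Y$ and $Z$.

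Conversely, suppose that a dividing reflection exists. Let $I$ be the set of indices of the dividing generators. It is admissible by part 1 of Theorem 1.1, so $G=W\rtimes D$ with $(W,S)$ a finite Coxeter system.

*Case $|I|=3$.* Here $(G,\{r_1,r_2,r_3\})$ is a finite Coxeter system of rank 3. Then (1) gives $\chi(P)>0$, which is excluded.

*Case $|I|=1$.* Denote the dividing generator by $c$ and the other two by $a,b$. The dihedral group $D=\langle a,b\rangle$ acts transitively on the vertices of the Coxeter graph. Let $H$ be the stabilizer of $c$. A finite graph without cycles has a vertex of degree at most 1. So either all degrees are 0 or all degrees are 1.

If they are 0, the system is $X(n,H,H,1)$. If they are 1, let $K$ be the stabilizer of the edge containing $c$, and let $m\ge3$ be its label. An element of $D$ that takes $c$ to its neighbour preserves this edge, so $[K:H]=2$. The system is $X(n,H,K,m)$.

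*Case $|I|=2$.* Denote the dividing generators by $a,b$ and the third one by $t$. Put $a'=tat$ and $b'=tbt$, so that $S=\{a,b,a',b'\}$. Let $p,q,u,v$ be the orders of $aa'$, $bb'$, $ab$, $ab'$. The type is $(u,2p,2q)$.

Suppose that $a'=a$. If also $b'=b$, the type is $(u,2,2)$. Otherwise $S=\{a,b,b'\}$ has three elements, and finiteness of $W$ gives $2/u+1/q>1$, that is, $1/u+1/2+1/(2q)>1$. In both cases $\chi(P)>0$. Hence $a'\ne a$, and likewise $b'\ne b$.

If $a'=b$, the system is $Z(u)$. So we may assume that $|S|=4$. The numbers $u$ and $v$ cannot both exceed 2, since the graph would then contain a cycle. If $u=v=2$, we obtain the first row of the table.

Let exactly one of $u,v$ exceed 2. Then $p$ and $q$ cannot both exceed 2, again because of a cycle. If $p=q=2$, we obtain the second or third row. Otherwise, exchanging $a$ and $b$ if necessary, we have $p\ge3$ and $q=2$. The graph is then a path with labels $(u,p,u)$ or $(v,p,v)$. It must be $A_4$ or $F_4$, and we obtain the last four rows. $\square$

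**Corollary 2.1.** *Let a triangular system with $\chi(P)\le0$ have a dividing reflection. Then at least two entries of its type are even. If one entry is 2 and another is odd, then the third is 4.*

*Proof:* For the series $Y$ and $Z$ this is seen from their types. For $X$ the first claim follows from (3). In the situation of the second claim, $n$ is odd and, say, $a\in H$. Then $[D:H]$ is odd, so $K=H$, and $bc$ has order 2 or 4. Order 2 would give $\chi(P)>0$. $\square$

By a *regular map* we mean a map on a closed surface whose automorphism group is transitive on flags. When $\chi\le0$, the barycentric subdivision identifies a regular map of type $\{x,y\}$ with a triangular system of type $(2,x,y)$. Such a system determines the map up to duality. The systems $Y(3,2,2,3)$ and $Y(4,2,2,3)$ have exactly the defining relations of Coxeter's maps $\{4,6\,|\,3\}$ and $\{4,8\,|\,3\}$ [4].

**Theorem 2.2.** *A regular map with $\chi<0$ has a dividing reflection if and only if it or its dual appears in the following table. Here $k\ge2$, $m\ge3$, and the parameters are such that the genus exceeds 1.*

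| | system | type | genus |
|---|---|---|---|
| 1 | $X$: $H=K=\langle a,(ab)^k\rangle$, $k$ divides $n$ | $\{4,n\}$ | $1+2^{k-3}(n-4)$ |
| 2 | $X$: $H=\langle a,(ab)^{2k}\rangle$, $K=\langle a,(ab)^k\rangle$, $2k$ divides $n$ | $\{4,n\}$ | $1+(2m)^k(n-4)/8$ |
| 3 | $X$: $H=\langle a,(ab)^2\rangle$, $K=D$, $n$ even | $\{2m,n\}$ | $(m-1)(n/2-1)$ |
| 4 | $X$: $n=2$, $H=1$, $K=\langle a\rangle$ | $\{4,2m\}$ | $(m-1)^2$ |
| 5 | $X$: $n=2$, $H=\langle ab\rangle$, $K=D$ | $\{2m,2m\}$ | $m-1$ |
| 6 | $Y(p,q,2,2)$ | $\{2p,2q\}$ | $(p-1)(q-1)$ |
| 7 | $Y(3,2,2,3)$ | $\{4,6\}$ | $6$ |
| 8 | $Y(4,2,2,3)$ | $\{4,8\}$ | $73$ |

*Proof:* We select from Theorem 2.1 the systems with $\chi<0$ whose type has an entry 2. The series $Z$ contains none, and the series $Y$ gives rows 6–8. In the series $X$, by (3), either $H$ contains one of $a,b$, or $n=2$.

Let $a\in H$; the case $b\in H$ is symmetric. A subgroup of $D$ that contains $a$ and has index $j$ is $\langle a,(ab)^j\rangle$, where $j$ divides $n$. The case $H=D$ gives the sphere. The other possibilities for $H\subset K$ are rows 1–3.

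Let $n=2$ and $a,b\notin H$. Then $H=1$ or $H=\langle ab\rangle$. If $K$ contains neither $a$ nor $b$, the type is $(2,4,4)$ and $\chi=0$. Otherwise we obtain rows 4 and 5.

The types and genera follow from (3), (1) and the equality $|G|=2n(2m)^{[D:K]}$, in which $m=1$ for row 1. $\square$

The same map may appear in more than one row.

## 3. Automorphisms of curves with a dividing form

Consider a triangular system whose surface $P$ is orientable of genus $g>1$. Take for $T$ the hyperbolic triangle with angles $\pi/m_{ij}$. Then $P$ becomes a complex curve, and the reflections become real forms of it. The curve is quasiplatonic, because a Fuchsian group that contains a triangle group is itself a triangle group.

In general, the real forms of a quasiplatonic curve need not come from a triangular system. The next lemma shows that they do when one of them divides.

**Lemma 3.1.** *Let $P$ be a quasiplatonic curve with a dividing real form $\tau$. Let $G$ be the group of all its holomorphic and antiholomorphic automorphisms. Then $G$, with suitable generators, is a triangular system whose curve is $P$.*

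*Proof:* Write $P=\mathbb H/N$, where $\mathbb H$ is the hyperbolic plane. Let $\Gamma$ be the normalizer of $N$ in the full isometry group of $\mathbb H$, and let $\pi:\Gamma\to G=\Gamma/N$ be the projection.

The form $\tau$ induces an antiholomorphic involution of the sphere $P/\mathrm{Aut}\,P$. This involution permutes the three critical values and preserves their ramification indices. In a suitable coordinate the critical values are $0,1,\infty$, and the involution is $z\mapsto\bar z$ or $z\mapsto1/\bar z$. In the first case $\Gamma$ is generated by the reflections in the sides of a triangle, as required. We show that the second case is impossible.

In that case $0$ and $\infty$ have the same index $m$. Let $n$ be the index at $1$. Let $\Delta$ consist of all lifts to $\mathbb H$ of the four maps $z,\ \bar z,\ 1/\bar z,\ 1/z$. Then $\mathbb H/\Delta$ is the upper half of the unit disc. So $\Delta$ is generated by the reflections $a,b,c$ in the sides of a triangle, which lie over $[-1,0]$, $[0,1]$ and the semicircle respectively. The products $ab$, $ac$, $bc$ have orders $m$, $2$, $2n$.

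The group $\Gamma$ is the kernel of the character $a,b\mapsto-1$, $c\mapsto1$ of $\Delta$. It is generated by $ab$ and $c$. Every reflection in $\Gamma$ is conjugate to $c$ in $\Delta$, and hence also in $\Gamma$, since $a$ commutes with $c$. Therefore $\pi(c)$ is conjugate to $\tau$ and is dividing. Put
$$x=\pi(ab),\qquad c_j=x^j\pi(c)x^{-j},\qquad D=\langle x\rangle,\qquad S=\{c_j\mid j\in\mathbb Z\}.$$

The $2m$ triangles around the fixed point of $ab$ form a regular $m$-gon. Its interior meets only the mirrors of the reflections in $\langle a,b\rangle$, and these reflections do not lie in $\Gamma$. Let $Q\subset P$ be the image of this interior. Then each set $hQ$, $h\in G$, is connected and misses the fixed sets of all real forms.

For $s\in S$, let $U_s$ consist of those $h$ for which $hQ$ and $Q$ lie in the same component of $P\setminus P^s$. We check the conditions of Lemma 1.1.

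- Condition (a) holds because $xQ=Q$.
- Condition (b) holds because a dividing form exchanges the two components.
- For (c), note that $hQ$ and $hs'Q$ have a common boundary arc, which is fixed by $hs'h^{-1}$. If they lie in different components, then $s$ fixes this arc too, and so $s=hs'h^{-1}$.

Thus $G=W\rtimes D$, where $(W,S)$ is a Coxeter system. The order of $c_ic_j$ depends only on $|i-j|$. Hence $c_j\mapsto c_{-j}$ is a well-defined automorphism of $(W,S)$. Together with $x\mapsto x^{-1}$, it gives an automorphism $\alpha$ of $W\rtimes D$.

We have $\pi(a\gamma a)=\alpha(\pi(\gamma))$ for $\gamma=ab$ and for $\gamma=c$, and hence for all $\gamma\in\Gamma$. So $a$ normalizes $N=\ker\pi$. This is a contradiction, because $a\notin\Gamma$. $\square$

**Theorem 3.1.** *The quasiplatonic curves of genus $g>1$ that have a dividing real form are exactly the curves of the systems $X$, $Y$, $Z$ of genus $g>1$. Their automorphism groups are solvable, except for one curve of genus 6 and one of genus 16.*

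*Proof:* The first statement follows from Lemma 3.1 and Theorem 2.1. By Lemma 3.1, the full group $G$ of such a curve itself belongs to the list. The only non-solvable groups in the list are the two with $W$ of type $A_4$. $\square$

**Theorem 3.2.** *Let $P$ be a curve of genus $g>1$ with a dividing real form.*

*1) If $|\mathrm{Aut}\,P|>12(g-1)$, then $P\to P/\mathrm{Aut}\,P$ is a covering of the sphere with ramification indices $(2,4,n)$, where $5\le n\le11$, and*
$$|\mathrm{Aut}\,P|=\frac{8n}{n-4}(g-1).$$

*2) We have $|\mathrm{Aut}\,P|\le24(g-1)$, with exactly one exception. The exceptional curve has genus 5 and 160 automorphisms.*

*3) Such a curve with $|\mathrm{Aut}\,P|=24(g-1)$ exists if and only if $g\in\{2,4,6\}$ or $g=2m^3+1$ for some $m\ge1$.*

*Proof:* 1) By the Riemann–Hurwitz formula, $P$ is quasiplatonic, and the sum $\Sigma$ of the reciprocals of the three indices satisfies $5/6<\Sigma<1$. By Lemma 3.1, these indices form the type of a triangular system with a dividing reflection. We apply Corollary 2.1 to it.

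If no index is 2, then $\Sigma\le1/3+1/4+1/4=5/6$. So some index is 2, and there is only one such index since $\Sigma<1$. If no index is 4, then the other two are even and at least 6, and again $\Sigma\le5/6$. Thus the type is $(2,4,n)$, and the inequalities for $\Sigma$ give $5\le n\le11$. The order of $\mathrm{Aut}\,P$ follows from (1).

2) By part 1, we always have $|\mathrm{Aut}\,P|\le40(g-1)$, and a value above $24(g-1)$ requires $n=5$. In Theorem 2.2 the type $\{4,5\}$ occurs only in row 1, with $k=n=5$. The curve of this system has genus 5 and at least 160 automorphisms. Since $160=40(g-1)$, it has exactly 160.

3) Equality requires $n=6$. The type $\{4,6\}$ or its dual occurs in Theorem 2.2 as follows.

| row | parameters | genus |
|---|---|---|
| 1 | $n=6$ and $k=2,3,6$ | $2,\ 3,\ 17$ |
| 2 | $n=6$, $k=3$, $m\ge3$ | $2m^3+1$ |
| 3 | $n=4$, $m=3$ | $2$ |
| 4 | $m=3$ | $4$ |
| 6 | $\{p,q\}=\{2,3\}$ | $2$ |
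| 7 | | $6$ |

The numbers 3 and 17 are the values of $2m^3+1$ at $m=1,2$. Each of these curves has a group of $24(g-1)$ automorphisms. It is the full group, because a larger one would have order at least $48(g-1)$. $\square$

**Corollary 3.1.** *Let a curve of genus $g>1$ be a Galois covering of the sphere with ramification indices $(2,3,n)$. Then it has no dividing real form. This applies to all Hurwitz curves, to the modular curves of full level $n\ge7$, and to the Fermat curves of degree $d\ge4$.*

*Proof:* The covering group has order $12n(g-1)/(n-6)>12(g-1)$. Suppose that a dividing form exists. By part 1 of Theorem 3.2, the covering group is a proper subgroup of $\mathrm{Aut}\,P$. Hence $|\mathrm{Aut}\,P|>24(g-1)$, and so $|\mathrm{Aut}\,P|=160$. This is impossible, since the group contains an element of order 3.

The curves named in the statement have such coverings with indices $(2,3,7)$, $(2,3,n)$ and $(2,3,2d)$ respectively. $\square$

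## 4. Regular maps with planes of symmetry

Consider a regular map with surface $P$ and group $G$. A *mirror model* of the map is an embedding $P\subset\mathbb R^3$ such that the reflection in some plane preserves $P$ and acts on it as an element of $G$.

**Theorem 4.1.** *A regular map of genus $g>1$ has a mirror model if and only if it or its dual appears in the table of Theorem 2.2. No regular map of positive genus with triangular faces has a mirror model.*

*Proof:* A closed surface is not contained in a plane. So in a mirror model $P$ meets both open half-spaces bounded by the plane of symmetry, and the corresponding element of $G$ is dividing.

Conversely, let $\sigma\in G$ be dividing. By Theorem 1.1, $P$ is orientable. It is therefore the double of a compact orientable surface with boundary $P^\sigma$. Embed this surface in a closed half-space so that it meets the boundary plane exactly along $P^\sigma$, and add its mirror image. This gives a mirror model.

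The first statement now follows from Theorem 2.2. The second follows from Corollary 2.1, which excludes the types $(2,3,n)$ with $n\ge6$. $\square$

**Corollary 4.1.** *Let $P\subset\mathbb R^3$ be an embedded polyhedral surface of genus $g>1$ with convex faces, and suppose that the faces form a regular map. Let the polyhedron be invariant under the full symmetry group $R$ of a Platonic solid. Then the map is one of*
$$\{4,6\,|\,3\},\qquad\{6,4\,|\,3\},\qquad\{4,8\,|\,3\},\qquad\{8,4\,|\,3\},$$
*so that $g=6$ or $g=73$. The group $R$ is not icosahedral.*

*Proof:* Subdivide $P$ using the centroids of its edges and faces. The group $R$ preserves this subdivision and acts faithfully on $P$, so it is a subgroup of $G$. It is generated by reflections in planes, and these are dividing. By Theorem 1.1, $R\subset W$, where $W$ is the Coxeter group found in the proof of Theorem 2.1.

In rows 1–6 of Theorem 2.2 the group $W$ is a product of dihedral groups, and so it is metabelian. But $R$ contains the symmetric group on four letters or the alternating group on five letters, and neither is metabelian. Only rows 7 and 8 remain.

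Finally, the full icosahedral group is non-solvable, has order 120, and has non-trivial centre. It therefore embeds neither in the symmetric group on five letters nor in the solvable group of type $F_4$. $\square$

All four maps of Corollary 4.1 are known to have such realizations [11], [6].
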